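# A stack proof that event structures of degree three need infinitely many labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi disproved the nice labeling conjecture of Rozoy and Thiagarajan with an event structure of degree five, and Davies and Petyt recently lowered the degree to the optimal value three. Both proofs build cube complexes from geometric representations of Burling's graphs. We give an elementary proof of the degree-three theorem that uses no earlier result. The event structure is defined by a short recursion on binary words, its degree is bounded by the count 2 + 1 = 1 + 2 = 3, and a single extremal choice rules out finite labelings.

## 1. Introduction

An *event structure* $(E,\le,\#)$ is a partially ordered set in which each element has finitely many predecessors, together with a symmetric irreflexive *conflict* relation $\#$ such that $e\,\#\,f$ and $f\le g$ imply $e\,\#\,g$. Events that are not in conflict are *compatible*. Thus, if $e,f$ are compatible, so are any $e'\le e$ and $f'\le f$.

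Two events are *concurrent* if they are incomparable and compatible. They are *independent* if they are concurrent or in minimal conflict. Equivalently:

> $e$ and $f$ are independent if and only if they are incomparable and every event strictly below one of them is compatible with the other.

The *degree* is the supremum of the sizes of sets of pairwise independent events. A labeling of $E$ is *nice* if independent events get different labels.

### Previous results

Rozoy and Thiagarajan [RT] conjectured that every event structure of finite degree has a nice labeling with finitely many labels. This is true in degree two (Assous, Bouchitté, Charretton and Rozoy [ABCR]), and in degree three when the order is a tree (Santocanale [S]).

Chepoi [C] gave a counterexample of degree five. He starts from Burling's triangle-free families of boxes in $\mathbb R^3$ with large chromatic number [B] and lifts them to four-dimensional box complexes. He analyzes these using gated amalgams and the Helly property, chains them together, and passes to event structures by a theorem of Barthélemy and Constantin [BC]. Chepoi and Hagen [CH] adapted this example to obtain a bounded-degree CAT(0) cube complex that embeds isometrically in no finite product of trees.

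The best known result is the counterexample of degree three by Davies and Petyt [DP]. They start from the representation of Burling graphs by strict collections of rectangular frames [P+, PT], insert auxiliary frames, and apply Sageev's construction. To bound the degree, they show that each vertex of the dual complex comes from a region of the plane, and then analyze these regions case by case. They also give a second construction, of degree at most four, based on a sparse Hales–Jewett theorem.

### What is new

We give a direct proof of the following theorem.

**Theorem 1.** *There is an event structure of degree three in which every labeling with finitely many labels gives the same label to two concurrent events. In particular, it has no finite nice labeling.*

The statement follows from [DP]; our contribution is the explicit construction and its short proof. The whole proof is in Sections 2 and 3. It uses no geometry, no median graphs or cube complexes, and no sequence of finite examples. It does not assume Burling's theorem or any other source of graphs with large chromatic number. Section 4 gives the routine translation to Chepoi's exact formulation, and also recovers the non-embedding theorem of Davies and Petyt for square complexes of degree at most five.

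Several underlying ideas are due to others. Lemma 3 is an extremal form of the mechanism in Burling's induction. Descriptions of Burling graphs by trees appear in [F+, PT], and building one graph from all possible histories of a game is the method of [KW]. Our words play the role of the auxiliary frames of [DP], which also lower the degree by means of a tree whose nodes have at most two children.

## 2. The construction

Let $T$ be the set of finite binary words that begin with $1$ and do not contain $11$. Write $s\le t$ if $s$ is a prefix of $t$. This makes $T$ a tree with root $1$. Denote the parent of $t\ne1$ by $t^-$. A word ending in $0$ has two children, and a word ending in $1$ has one.

**Stacks.** For each $u\in T$ ending in $1$, take a new symbol $x_u$, called a *card*. Each $t\in T$ has a *stack* $S(t)$, a list of cards written from bottom to top. Put $S(1)=(x_1)$. For $u$ ending in $1$ and $k\ge1$, put

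$$S(u0^k)=S(u),\qquad S(u0^k1)=\big(\text{the first $k$ cards of }S(u),\ x_{u0^k1}\big).$$

If $S(u)$ has fewer than $k$ cards, all of them are kept. For example, the stacks at $1$, $101$, $101001$ and $10100101$ have the form $(a)$, $(a,b)$, $(a,b,c)$ and $(a,d)$.

Reading a $0$ does nothing. Reading a $1$ removes some cards from the top, possibly none, and adds a new one. The card $x_u$ is added only at $u$, and no card beneath it can be removed while it stays. Hence:

$$\text{if } x_u\in S(t),\text{ then } u\le t,\text{ and } S(u)\text{ is an initial segment of } S(s)\text{ whenever } u\le s\le t. \tag{$*$}$$

**Order.** The events are the words of $T$ and the cards. Words are ordered by prefix, no card is below a word, and

$$s\le x_u\iff s\le u,\qquad\qquad x_v\le x_u\iff x_v\in S(u).$$

By $(*)$, $x_v\le x_u$ implies $v\le u$ and $S(v)\subseteq S(u)$. So this is a partial order. Each event has finitely many predecessors, and the word $1$ is the least event. Also by $(*)$, every stack is a chain, listed in increasing order.

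**Conflict.** For $t\in T$ put

$$C(t)=\{s\in T: s\le t\}\ \cup\ S(t^-)\ \cup\ S(t),$$

where $S(1^-)$ is empty. Declare two events to be in conflict if no $C(t)$ contains both.

This relation is symmetric. It is irreflexive because $t\in C(t)$ and $x_u\in C(u)$. By $(*)$ each $C(t)$ is downward closed, so conflict is inherited upwards. We have therefore defined an event structure $\mathcal E$. Note that two words are compatible exactly when they are comparable.

## 3. Proof of Theorem 1

**Lemma 2.** *$\mathcal E$ has degree three.*

*Proof.* The events $100$, $101$ and $x_1$ are pairwise independent, so the degree is at least three.

Let $I$ be a finite set of at least two pairwise independent events. It does not contain the least event $1$. For $e\in I$, let $b(e)$ be the longest word strictly below $e$. Thus $b(s)=s^-$ for a word and $b(x_u)=u$ for a card.

For all $e,f\in I$, the word $b(e)$ is compatible with $f$, and hence with $b(f)$. So the words $b(e)$ are pairwise comparable. Fix $e\in I$ for which $t=b(e)$ is longest.

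Let $f\in I$. Then $b(f)\le t$. Since $f$ is compatible with $t$, we have $f\in C(r)$ for some word $r\ge t$.

* Suppose $f$ is a word. Then it is comparable with $t$. We cannot have $f\le t$, as this would give $f<e$. So $f^-\le t<f$, and $f$ is a child of $t$.
* Suppose $f=x_u$. Then $u\le t$ and $f\in S(r^-)\cup S(r)$. If $r>t$, then $(*)$ gives $f\in S(t)$. So, whether $r=t$ or $r>t$, we have $f\in S(t^-)\cup S(t)$.

Each stack is a chain, so it contains at most one member of $I$. If $t$ ends in $0$, it has two children and $S(t^-)=S(t)$, so $|I|\le2+1$. If $t$ ends in $1$, it has one child, so $|I|\le1+2$. ∎

**Lemma 3.** *If $\lambda$ labels the cards with finitely many labels, then two concurrent cards have the same label.*

*Proof.* For a card $x$, let $L(x)=\{\lambda(y):y>x\}$. Choose $x$ with $|L(x)|$ minimum. Every $y\ge x$ has $L(y)\subseteq L(x)$, and hence $L(y)=L(x)$. We can therefore climb from $x$, collecting the labels of $L(x)$ one at a time, to get a chain

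$$x=y_0<y_1<\dots<y_m=x_u\qquad\text{with}\qquad \{\lambda(y_1),\dots,\lambda(y_m)\}=L(x).$$

This chain lies in $S(u)$. Let $k$ be the position of $x$ in $S(u)$, and put $w=u0^k1$. The step from $S(w^-)=S(u)$ to $S(w)$ removes every card above $x$, including $y_1,\dots,y_m$, and puts $x_w$ on top of $x$.

For $1\le i\le m$, both $y_i$ and $x_w$ belong to $C(w)$. They are incomparable, since $y_i\notin S(w)$ and $x_w\notin S(u)$. So $x_w$ is concurrent with each of $y_1,\dots,y_m$. But $x_w>x$, so $\lambda(x_w)\in L(x)$, and one of these cards has the same label as $x_w$. ∎

Lemmas 2 and 3 prove Theorem 1.

## 4. Other forms of the theorem

### Chepoi's formulation

Chepoi states his theorem for degree five, and also in terms of graphs. We recall the definitions.

A connected graph is *median* if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. The edges of a median graph are partitioned into *$\Theta$-classes*, where $XX'$ and $YY'$ are in the same class if

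$$d(X,Y)+d(X',Y')\ne d(X,Y')+d(X',Y).$$

In a *pointed* median graph, edges are directed away from a base vertex. The *pointed contact graph* has the $\Theta$-classes as vertices, two being adjacent if they contain edges with a common origin. Two classes *cross* if they occur on a common 4-cycle.

A *configuration* of an event structure is a downward closed set of pairwise compatible events. The *domain* is the graph on the finite configurations in which two are adjacent if they differ in one event. It is pointed at $\varnothing$. The following dictionary is standard [BC, S]; we include a proof for completeness.

**Lemma 4.** *The domain of an event structure is a median graph whose $\Theta$-classes correspond to the events. Adjacency in the pointed contact graph corresponds to independence, and crossing to concurrency. The supremum of the out-degrees is the degree of the event structure.*

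*Proof.* One can walk from $X$ to $X\cap Y$ by deleting maximal events one at a time, and likewise from $Y$. So $d(X,Y)=|X\triangle Y|$, and edges are directed by inclusion.

By the distance formula, the only possible median of $X,Y,Z$ is the set of events lying in at least two of them. This set is downward closed, and any two of its members lie together in one of $X,Y,Z$. It is thus a configuration, and the graph is median.

The distance formula also shows that two edges are in the same $\Theta$-class exactly when they add the same event. Each event $e$ is added by an edge leaving $\{g:g<e\}$.

Events added by distinct edges leaving $X$ lie outside $X$ and have all their strict predecessors in $X$. So they are pairwise independent. Conversely, let $I$ be a finite set of pairwise independent events, and put $X=\{g: g<e\text{ for some }e\in I\}$. Then $X$ is disjoint from $I$, and both $X$ and $X\cup\{e\}$ are configurations for each $e\in I$. This proves the claims on adjacency and out-degree.

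Finally, a 4-cycle has the form $X$, $X\cup\{e\}$, $X\cup\{e,f\}$, $X\cup\{f\}$. For given $e,f$, one exists exactly when they are independent and compatible, that is, concurrent. ∎

The case $d=5$ of the next statement is the main theorem of [C].

**Corollary 5.** *For every $d\ge3$ there is a pointed median graph of maximum out-degree exactly $d$ whose pointed contact graph has infinite chromatic number. It is the domain of an event structure of degree $d$ with no finite nice labeling.*

*Proof.* Add to $\mathcal E$ a set of $d-1$ new events, each incomparable and in conflict with every other event. Independence among the old events is unchanged. A new event is independent of the other new events and of the word $1$. It is independent of nothing else, since every other old event lies above $1$. So the degree becomes $\max(3,d)=d$. Now apply Lemmas 3 and 4. ∎

### Finite event structures

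**Corollary 6.** *For every $n$, some finite event structure of degree at most three has no nice labeling with $n$ labels.*

*Proof.* A graph is $n$-colorable if all its finite subgraphs are [dBE]. So, by Lemma 3, the concurrency graph on some finite set of cards is not $n$-colorable. Restrict $\mathcal E$ to the downward closure of this set. That closure is finite, and restricting to a downward closed set does not change which of its events are independent. ∎

### Products of trees

**Corollary 7** (Davies and Petyt [DP])**.** *There is a median graph of maximum degree at most five, with no 3-cube, that embeds isometrically in no finite product of trees.*

*Proof.* We first show that $\mathcal E$ has no three pairwise concurrent events. Let $I$ be an independent triple, and take $t$ as in the proof of Lemma 2.

If $t$ ends in $0$, then $I$ contains $t0$ and $t1$, which are in conflict. If $t$ ends in $1$, then $I$ contains $t0$ and a card of $S(t^-)\setminus S(t)$. By $(*)$, this card lies in no $C(r)$ with $r\ge t0$, so it is in conflict with $t0$.

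Now let $G$ be the domain of $\mathcal E$. No three of its $\Theta$-classes cross pairwise, so it has no 3-cube. The edges entering a configuration correspond to its maximal events, which are pairwise concurrent. So in-degrees are at most two, while out-degrees are at most three.

If a median graph embeds isometrically in a product of $n$ trees, then its $\Theta$-classes can be $n$-colored so that crossing classes get different colors (see [BCE] or [DP, §2]). By Lemmas 3 and 4, $G$ has no such coloring for any $n$. ∎
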